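# On the Gravitational Stefan–Boltzmann Law in the Exact Kerr Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gravitational Stefan–Boltzmann law is derived for the Kerr black hole without a weak-field or slow-rotation approximation. The energy of the gravitational fluctuations is taken from teleparallel gravity and thermalized by Thermo Field Dynamics in a rigidly rotating bath. At every temperature, the heat capacity is an explicit polynomial plus an integral of the retarded Green function. Up to surface terms, the high-temperature energy density is $\frac{\pi^2}{15}\Theta^4+\frac{23}{18}\Theta^2\omega^2$, where $\Theta$ is the local temperature and $\omega$ is the vorticity of the bath. The thermal variance of the gauge-invariant Weyl scalar is obtained together with its first curvature correction. The heat capacity is smooth wherever the bath exists, which excludes the spatial phases suggested by the weak-field law.

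## I. Introduction

Black holes bring gravitation and thermodynamics into direct contact. Their horizons carry entropy and radiate at a temperature fixed by the geometry [1, 2]. The gravitational field outside the horizon has thermal excitations of its own, whose temperature can be treated as an independent variable. For a rotating hole this requires some care. No Killing vector is timelike throughout the Kerr exterior, and even a scalar field has no regular equilibrium state on the whole spacetime [3]. A heat bath must rotate rigidly and be confined to a region where it moves more slowly than light [4].

Ulhoa, Santos, Spaniol and Khanna [5] studied this problem by combining Thermo Field Dynamics (TFD) with the Teleparallel Equivalent of General Relativity (TEGR). They assumed $M/r\ll1$ and $a/r\ll1$ and used a weak-field Green function. Their energy density is proportional to $T^4$, with coefficient $32\pi^4/15$ at infinity. Their heat capacity diverges on two surfaces, which they read as possible boundaries between phases. A recent application of the method to gravitational waves [6] again keeps only the $T^4$ term.

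More is known for matter fields. Corrections to the Stefan–Boltzmann law have been computed on static spacetimes [7], for scalars and spinors on stationary spacetimes [8, 9], and for spins up to one in the language of hydrodynamics [10]. For gravitons, the $T^2$ terms have been obtained around flat spacetime, off shell, where they depend on the gauge [11]. Gravitons on Kerr have been quantized through the Teukolsky equation [12–14], and the variance of their Weyl scalars has been evaluated numerically for Schwarzschild [15]. To our knowledge, neither their energy nor this variance is known on Kerr beyond the leading power of $T$.

Here three results are obtained, for any mass, spin and angular velocity of the bath. The first is a law valid at every temperature, Eq. (17). The second is its high-temperature form with the surface terms removed, Eqs. (20) and (26). The third is a pointwise, gauge-invariant law for the thermal fluctuations of the curvature, Eq. (36).

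Section II adapts TFD to a stationary background. Section III derives the thermal energy current of TEGR on any stationary vacuum spacetime. Section IV treats the Kerr black hole, and Section V contains the conclusions. We set $G=c=\hbar=k_B=1$ and use the signature $(-+++)$.

## II. Thermo Field Dynamics on a Stationary Background

Let $\xi$ be a Killing vector that is timelike inside a cavity, and let $x_t$ be the point reached from $x$ after Killing time $t$. We assume what is needed for a thermal vacuum to exist. The walls are stationary and independent of the temperature, and signals propagate causally. The fields expand in modes $e^{-ikt}$ with $k>0$, whose spectral density grows at most polynomially. The boundary conditions are otherwise arbitrary.

TFD doubles each mode [16]. The thermal vacuum is annihilated by

$$d(T)=\sqrt{1+n}\;d-\sqrt n\;\tilde d^{\dagger},\qquad n(k)=\frac1{e^{k/T}-1},\tag{1}$$

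and by its tilde partner. Ghosts have the same distribution and contribute with the opposite sign [17].

Consider a real observable $X$ that is quadratic in the fields. Place one factor at $x_t$ and the other at $x$, in a frame dragged along $\xi$, and average over which factor comes first. The ground-state expectation value $w(t)$ and the thermal part $X(T)$ are then given by the same real measure:

$$w(t)=\frac12\int_0^\infty dm(k)\,k\,e^{-ikt},\qquad X(T)=\int_0^\infty dm(k)\,k\,n(k).\tag{2}$$

The function $w$ depends on the whole cavity. It is better to work with

$$\chi(t)=\int_0^\infty dm(k)\cos kt,\qquad \chi'(t)=-i\,[w(t)-w(-t)],\tag{3}$$

because $\chi'$ is a commutator and is therefore causal.

Start from the standard integral $\int_0^\infty 2T\sin kt\,(e^{2\pi Tt}-1)^{-1}dt=n+\frac12-T/k$. Multiplying by $k$, differentiating in $T$ and integrating by parts gives

$$\partial_TX=\pi T\int_{-\infty}^{\infty}\mathcal K(\pi Tt)\,\chi(t)\,dt,\qquad \mathcal K(z)=\frac{z\coth z-1}{\sinh^2z}.\tag{4}$$

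Thermal weights of this kind are familiar from the Casimir effect [18]. The kernel is smooth and decays exponentially, and $\int_0^\infty\mathcal K\,dz=\int_0^\infty z\,\mathcal K\,dz=\frac12$.

For $|t|$ below some $t_0>0$, no signal has reached a wall. The commutator is then the discontinuity of the local Hadamard form:

$$w(t)-w(-t)=w_H(t-i0)-w_H(t+i0),\qquad w_H=\frac{w_6}{t^6}+\frac{w_4}{t^4}+\frac{w_2}{t^2}+v(t)\ln(-t^2),\tag{5}$$

with $v$ smooth and even.

A measure $dm=k^jdk$ with $j$ even has $w=(j+1)!/[2(it)^{j+2}]$, and its $\chi$ is supported at $t=0$. The poles in Eq. (5) are thus reproduced by $dm=(-w_6k^4/60+w_4k^2/3-2w_2)\,dk$, whose Bose integrals are elementary. The remaining part of $\chi$ equals $\chi_0+2\pi\int_0^{|t|}v\,dt'$ near the origin, with $\chi_0$ a constant. Hence, for every $T>0$,

$$\partial_TX=-\frac{4\pi^6}{315}w_6T^5+\frac{4\pi^4}{45}w_4T^3-\frac{2\pi^2}{3}w_2T+2\pi T\int_{0^+}^\infty\mathcal K(\pi Tt)\,\chi(t)\,dt.\tag{6}$$

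At high temperature, times $t>t_0$ contribute an exponentially small amount. Expanding $v$ and integrating over $T$ gives

$$X=-\frac{2\pi^6}{945}w_6T^6+\frac{\pi^4}{45}w_4T^4-\frac{\pi^2}{3}w_2T^2+\chi_0T+2v(0)\ln T+X_0+O(T^{-2}).\tag{7}$$

Among the displayed terms, only the constants $\chi_0$ and $X_0$ can depend on the walls.

## III. Teleparallel Gravity

The TEGR Lagrangian is quadratic in the torsion of the tetrad and differs from the Einstein–Hilbert Lagrangian by a divergence [19]. We expand it about a stationary vacuum tetrad. The antisymmetric part of the perturbation enters only through the divergence. For the symmetric part $h_{\mu\nu}$, with de Donder gauge fixing and ghosts, the quadratic Lagrangian is

$$\frac1{64\pi}\Big(h^{\mu\nu}-\frac12g^{\mu\nu}h\Big)\big(\Box h_{\mu\nu}+2R_{\mu\alpha\nu\beta}h^{\alpha\beta}\big)+\bar c^{\mu}\Box c_\mu .\tag{8}$$

Both operators have the form $D^\mu D_\mu+Q$. We write $\mathrm{Str}$ for the trace over symmetric tensors minus twice the trace over vectors, so that $\mathrm{Str}\,1=10-8=2$.

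The energy conjugate to $1/T$ is the Noether charge of $\xi$. For a canonically normalized field $\varphi$, its current is

$$J_\mu=\tfrac12\big(\varphi\cdot D_\mu\mathcal L_\xi\varphi-D_\mu\varphi\cdot\mathcal L_\xi\varphi\big).\tag{9}$$

The divergence dropped from the Lagrangian contains all the dependence on the teleparallel frame. It changes $J^\mu$ by $\nabla_\nu Y^{\mu\nu}$ with $Y^{\mu\nu}$ antisymmetric, that is, by a surface term in the energy.

For this observable $w=\frac12\partial_tj_\mu$, where $j_\mu(t)=\mathrm{Str}\,(D_\mu-D_{\mu'})\langle\varphi(x_t)\varphi(x)\rangle$. Comparison with Eq. (3) gives $\chi_\mu=[j_\mu(t)+j_\mu(-t)]/2i$. This is itself a commutator, so $\chi_0=0$. For $t>0$,

$$\chi_\mu(t)=-\tfrac12\,\mathrm{Str}\,(D_\mu-D_{\mu'})\,G_R(x_t,x),$$

where $G_R=i\theta(t)[\varphi,\varphi']$ is the retarded Green function.

The singular part of the two-point function is [20]

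$$H=\frac1{8\pi^2}\Big(\frac U\sigma+V\ln\sigma\Big),\qquad (D^\mu D_\mu+Q)V=0,\qquad V(x,x)=-\frac Q2 .\tag{10}$$

Here $\sigma$ is the world function. In vacuum, $U$ is the parallel propagator up to terms of fourth order in the separation.

To evaluate $H$ along the flow, write $\xi=Nu$ with $u\cdot u=-1$, and

$$F_{\mu\nu}\equiv\nabla_\mu\xi_\nu=N\,(A_\mu u_\nu-u_\mu A_\nu+\omega_{\mu\nu}).\tag{11}$$

The acceleration of the bath is $A_\mu=\nabla_\mu\ln N$, and its vorticity has magnitude $\omega^2=\frac12\omega_{\mu\nu}\omega^{\mu\nu}$. The local temperature is $\Theta=T/N$.

In any coordinates, let $\delta=x-x'$ and $\Gamma_\rho=\Gamma_{\rho\mu\nu}\delta^\mu\delta^\nu$. Displacing the straight segment from $x'$ to $x$ by $y(\tau)$ changes $\int_0^1 g(\dot x,\dot x)\,d\tau$ by $\int_0^1(\dot y^2-2y\cdot\Gamma)\,d\tau$ at leading order. The extremum is at $y=\frac12\Gamma\,\tau(1-\tau)$, so

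$$2\sigma=\langle g_{\mu\nu}\rangle\,\delta^\mu\delta^\nu-\frac1{12}\Gamma_\rho\Gamma^\rho+O(\delta^5),\tag{12}$$

where the brackets denote the average over the segment.

Choose coordinates with $\xi=\partial_t$, and note that $\partial_\mu-\partial_{\mu'}=2\,\partial/\partial\delta^\mu$ at fixed midpoint. The average differs from the midpoint value by terms with at least two derivatives along $\delta$. At $\delta=t\xi$, these vanish together with their first variation. Also $\Gamma_\rho=N^2A_\rho t^2$ and $\partial\Gamma_\rho/\partial\delta^\mu=2tF_{\mu\rho}$. Therefore

$$2\sigma=-N^2t^2-\frac{N^4A^2}{12}t^4+\dots,\qquad(\partial_\mu-\partial_{\mu'})\sigma=2t\,\xi_\mu-\frac{N^3t^3}{3}\big(\omega_{\mu\nu}A^\nu-A^2u_\mu\big)+\dots\tag{13}$$

In a dragged frame $U=e^{-tC}+O(t^3)$, where $C$ is the Lorentz generator $F$ in the representation of the field. The term of order $t$ in $(D_\mu-D_{\mu'})U$ is a Lorentz generator and is traceless, so it produces no pole. Inserting Eq. (13) into Eq. (10), the poles of $j_\mu$ are

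$$4\pi^2j_\mu=-\frac{8\xi_\mu}{N^4t^3}+\frac{b_\mu}{t},\qquad b_\mu=\frac4{3N}\,\omega_{\mu\nu}A^\nu+\Big(\frac{\mathrm{Str}\,Q}{N^2}-\frac{2\,\mathrm{Str}\,C^2}{N^4}\Big)\xi_\mu .\tag{14}$$

In vacuum $\mathrm{Str}\,Q=0$. On vectors $\mathrm{tr}\,C^2=2N^2(A^2-\omega^2)$, and on symmetric tensors the trace is six times larger. Hence

$$\mathrm{Str}\,C^2=8N^2(A^2-\omega^2).\tag{15}$$

The logarithm requires $\mathrm{Str}\,(D_\mu-D_{\mu'})V$ at order $t$. By covariance its coefficient is $K_{\mu\nu}\xi^\nu+K_{\mu\nu\rho}F^{\nu\rho}$, where the two tensors are curvature polynomials of dimension four and three.

In four-dimensional vacuum, the Bianchi identity gives $K_{\mu\nu\rho}=0$. The identity $R_{\mu\alpha\beta\gamma}R_\nu{}^{\alpha\beta\gamma}=\frac14g_{\mu\nu}\mathcal R^2$, with $\mathcal R^2$ the Kretschmann scalar, makes $K_{\mu\nu}$ a pure trace. Since $\mathrm{Str}\,V(x,x)=0$, Eq. (10) fixes this trace as $K^\mu{}_\mu=2\,\mathrm{Str}\,D^2V=\mathrm{Str}\,Q^2=3\mathcal R^2$. Thus

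$$j_\mu\supset\frac{3\mathcal R^2}{32\pi^2}\,\xi_\mu\,t\ln(-t^2).\tag{16}$$

We now have $w_6=0$, $w_4=3\xi_\mu/\pi^2N^4$, $w_2=-b_\mu/8\pi^2$ and $2v(0)=3\mathcal R^2\xi_\mu/32\pi^2$. Equation (6) becomes

$$\boxed{\;\partial_TJ_\mu=\frac{4\pi^2T^3}{15N^4}\xi_\mu+\frac TN\Big[\frac43(\omega^2-A^2)u_\mu+\frac19\omega_{\mu\nu}A^\nu\Big]+2\pi T\int_{0^+}^\infty\mathcal K(\pi Tt)\,\chi_\mu(t)\,dt\;}\tag{17}$$

This holds at every temperature, and $J_\mu$ follows by integration from $T=0$. At high temperature,

$$J_\mu=\frac{\pi^2}{15}\Theta^4\xi_\mu+\frac{T^2}N\Big[\frac23(\omega^2-A^2)u_\mu+\frac1{18}\omega_{\mu\nu}A^\nu\Big]+\frac{3\mathcal R^2}{32\pi^2}\,\xi_\mu\ln T+J^{(0)}_\mu+O(T^{-2}),\tag{18}$$

where $J^{(0)}_\mu$ is independent of $T$.

It remains to separate the surface terms. In vacuum $\nabla^\nu F_{\mu\nu}=0$, $\nabla\cdot A=-2\omega^2$ and $\nabla_\mu F_{\nu\rho}=R_{\lambda\mu\nu\rho}\xi^\lambda$. These relations give

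$$\begin{aligned}
\nabla_\nu\big(N^{-2}F^{\mu\nu}\big)&=\frac2N\big(A^2u^\mu-\omega^{\mu\nu}A_\nu\big),\\
\nabla_\nu\big[N^{-2}(\xi^\mu A^\nu-\xi^\nu A^\mu)\big]&=-\frac2N\,(A^2+\omega^2)\,u^\mu,\\
\nabla_\nu\big(R^{\mu\nu\rho\sigma}F_{\rho\sigma}\big)&=\frac14\mathcal R^2\xi^\mu .
\end{aligned}\tag{19}$$

The logarithm is therefore a surface term. Modulo surface terms, both $A^2u^\mu$ and $\omega^{\mu\nu}A_\nu$ in Eq. (18) can be replaced by $-\omega^2u^\mu$. Since $\frac23+\frac23-\frac1{18}=\frac{23}{18}$, the bulk current is $\varepsilon\,\xi^\mu$ with

$$\boxed{\;\varepsilon=\frac{\pi^2}{15}\Theta^4+\frac{23}{18}\Theta^2\omega^2+O(T^{-2})\;}\tag{20}$$

apart from a part independent of $T$.

No further reduction is possible. A parity-even superpotential of order $T^2$, built locally from the metric and $\xi$, has one derivative. It must be a combination of $N^{-1}u^{[\mu}A^{\nu]}$ and $N^{-1}\omega^{\mu\nu}$, and both are used in Eq. (19). The number $23/18$ is thus the only invariant at this order. The gauge fixing cannot change it, because on a background that solves the field equations the unphysical modes cancel from the thermal trace [17].

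Two checks can be made at once. For a pair of real scalars ($s=0$) or a photon ($s=1$), Eq. (15) becomes $2s^2N^2(A^2-\omega^2)$. The coefficient is then $(6s^2-1)/18$, in agreement with Ref. [10].

The second check uses only physical graviton states. If $R_{\mu\nu}=\Lambda g_{\mu\nu}$, then $\mathrm{Str}\,Q$ in Eq. (14) is replaced by $\mathrm{Str}(Q+R/6)=-32\Lambda/3$. Also $\nabla^\nu F_{\mu\nu}=\Lambda\xi_\mu$ and $\nabla\cdot A=-2\omega^2-\Lambda$. The same steps add $-\Lambda\Theta^2/9$ to Eq. (20).

Take anti-de Sitter space of unit radius, with a bath of angular velocity $\Omega$. There $N^2=1+r^2(1-\Omega^2\sin^2\theta)$ and $\omega^2=\Omega^2(1+r^2\cos^2\theta)/N^4$. The volume integral of $\omega^2/N^2$ is $\pi^2\Omega^2/[2(1-\Omega^2)]$, and the finite part of that of $1/N^2$ is $-2\pi^2/(1-\Omega^2)$. The $T^2$ term of the energy is therefore $\pi^2T^2/6$ times $(\frac{23}6\Omega^2-4)/(1-\Omega^2)$.

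The exact one-graviton partition function is [21]

$$\frac{e^{-3\beta}\sum_{m=-2}^{2}e^{m\beta\Omega}-e^{-4\beta}\sum_{m=-1}^{1}e^{m\beta\Omega}}{(1-e^{-\beta})(1-e^{-\beta(1-\Omega)})(1-e^{-\beta(1+\Omega)})},\qquad\beta=\frac1T .\tag{21}$$

Its coefficient of $1/\beta$, which multiplies $\pi^2T^2/6$ in the energy, is the same function of $\Omega$.

## IV. Thermodynamics of the Kerr Black Hole

In Boyer–Lindquist coordinates, the Kerr metric is

$$ds^2=-\frac\Delta{\rho^2}\big(dt-a\sin^2\theta\,d\phi\big)^2+\frac{\sin^2\theta}{\rho^2}\big((r^2+a^2)\,d\phi-a\,dt\big)^2+\frac{\rho^2}\Delta dr^2+\rho^2d\theta^2,\tag{22}$$

with $\Delta=r^2-2Mr+a^2$, $\zeta=r-ia\cos\theta$ and $\rho^2=|\zeta|^2$. Its Weyl scalar is $\Psi_2=-M/\zeta^3$, and $\mathcal R^2=48\,\mathrm{Re}\,\Psi_2^2$.

The bath follows $\xi=\partial_t+\Omega\,\partial_\phi$. With $\eta=1-a\Omega\sin^2\theta$,

$$\begin{gathered}
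\xi_t=-1+\frac{2Mr\eta}{\rho^2},\qquad\xi_\phi=\Big[\Omega(r^2+a^2)-\frac{2Mar\eta}{\rho^2}\Big]\sin^2\theta,\\
N^2=-\xi_t-\Omega\,\xi_\phi,\qquad\omega^2=\frac{|\xi_t\nabla\xi_\phi-\xi_\phi\nabla\xi_t|^2}{4N^4\Delta\sin^2\theta}.
\end{gathered}\tag{23}$$

The cavity may be any region with $N^2>0$. Equations (20) and (23) give the law for every $M$, $a$ and $\Omega$, including a bath that corotates with the horizon.

### A. Gravitational Stefan–Boltzmann law

The case treated in Ref. [5] is $\Omega=0$, for which $N^2=f\equiv1-2Mr/\rho^2$. The acceleration and the vorticity vector then follow from the Ernst potential $1-2M/\zeta$:

$$A_\mu+i\omega_\mu=\frac1{2f}\nabla_\mu\Big(1-\frac{2M}\zeta\Big),\qquad A^2-\omega^2=\frac{M^2}f\,\mathrm{Re}\frac1{\zeta^4}.\tag{24}$$

By Eq. (18), the temperature-dependent energy density in the frame of the bath is

$$-\frac{u\cdot J}N=\frac{\pi^2T^4}{15f^2}-\frac{2M^2T^2}{3f^2}\,\mathrm{Re}\frac1{\zeta^4}+\frac{9M^2}{2\pi^2}\,\mathrm{Re}\Big(\frac1{\zeta^6}\Big)\ln T+O(T^{-2}).\tag{25}$$

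Removing the surface terms leaves

$$\varepsilon=\frac{\pi^2T^4}{15f^2}+\frac{23M^2a^2T^2}{18f^3\rho^{10}}\Big[4r^2\Delta\cos^2\theta+(r^2-a^2\cos^2\theta)^2\sin^2\theta\Big]+O(T^{-2}).\tag{26}$$

This is the gravitational Stefan–Boltzmann law for the exact Kerr geometry. Its $T^2$ term is due entirely to frame dragging. Far from the hole, that term is $\frac{23}{18}M^2a^2T^2(1+3\cos^2\theta)/r^6$.

The leading constant is $\pi^2/15$, as it must be for two helicities whose quanta carry energy $k$. The larger constants in Refs. [5, 6] come from a contracted propagator that is not normalized to these two states.

Equation (25) can be tested without fixing a gauge. In the Kinnersley tetrad, whose outgoing null vector is $l$, the Teukolsky operator [22] can be written as [23]

$$\mathcal O_s=(\nabla^\mu+sB^\mu)(\nabla_\mu+sB_\mu)+4s^2\Psi_2 .\tag{27}$$

Only two components of the complex connection are needed:

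$$B\cdot l=\frac2\zeta,\qquad B_t=\frac f\zeta-\frac M{\zeta^2}.\tag{28}$$

The energy can also be written in terms of Teukolsky fields [13, 24]. In Eq. (14) one then has $\mathrm{Str}\,C^2=8\,\mathrm{Re}\,B_t^2$ and $\mathrm{Str}\,Q=32\,\mathrm{Re}\,\Psi_2$. The $T^2$ term of the density becomes

$$-\frac{2T^2}3\,\mathrm{Re}\Big(\frac{B_t^2}{f^2}-\frac{2\Psi_2}f\Big)=-\frac{2T^2}3\,\mathrm{Re}\Big(\frac{M^2}{f^2\zeta^4}+\frac1{\zeta^2}\Big).\tag{29}$$

The last term does not contain $M$ and is a divergence already present in flat spacetime. The rest agrees with Eq. (25) at every point.

### B. Thermal fluctuations of the curvature

Gravitational energy is localized only up to surface terms. By contrast, the perturbation $\psi_0$ of the Weyl scalar $\Psi_0$ is invariant under infinitesimal changes of coordinates and tetrad. Its thermal variance is a local quantity that a tidal detector could in principle record.

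Let $\mathcal E$ be the linearized Einstein operator and write $\psi_0=\mathcal Th$. Wald's identity [25] states that $\mathcal S\mathcal E=\mathcal O_2\mathcal T$, where $\mathcal S$ is the Teukolsky source operator. Coupling $\bar\psi_0$ to a test function $\varphi$ produces the conserved source $\bar{\mathcal T}^\dagger\varphi$. The retarded and advanced responses then satisfy $\mathcal O_2\psi_0\propto\mathcal S\bar{\mathcal T}^\dagger\varphi$. Hence the commutator of $\bar\psi_0$ with $\psi_0$ is proportional to $\bar{\mathcal T}\mathcal S^\dagger$ acting on the causal propagator of $\mathcal O_{-2}$.

Write $\partial_\lambda=l\cdot\partial$. The only component of $\mathcal S^\dagger\Phi$ that enters $\bar{\mathcal T}$ is proportional to $\zeta^{-1}\partial_\lambda\zeta^4\partial_\lambda\zeta^{-3}\Phi$, and $\bar{\mathcal T}$ acts on it as $\frac12\zeta^{-1}\partial_\lambda^2\zeta$. The product is proportional to $\partial_\lambda^4$, as one verifies on powers of $\zeta$.

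The constant is fixed in flat spacetime. There Eq. (8) gives $\langle h_{mm}h_{\bar m\bar m}\rangle=32\pi/(8\pi^2\sigma)$, and $\psi_0$ contains $\frac12\partial_\lambda^2h_{mm}$. The function $w_H$ for $|\psi_0|^2$ is therefore the part even in $t$ of

$$8\pi\,\partial_\lambda^4H_{-2},\tag{30}$$

where $H_{-2}$ is the Hadamard form (10) of $\mathcal O_{-2}$.

Consider first $\Omega=0$. In outgoing Kerr coordinates, $\xi$ and $l=\partial_r$ are coordinate vectors, with $\xi\cdot\xi=-f$, $\xi\cdot l=-1$ and $l\cdot l=0$. Let primes denote $\partial_r$ and put $M/\zeta^2=p+iq$. Then $f'=2p$ and $f''=4\,\mathrm{Re}\,\Psi_2$.

For the separation $\delta=t\xi+\lambda l$ one has $\Gamma=\lambda tf'\,l+t^2fA$. Equation (12) gives $2\sigma=-tL$, where, through third order,

$$L=2\lambda+t\Big(f+\frac{f'\lambda}2+\frac{f''\lambda^2}6\Big)+\frac{f'^2\lambda t^2+f^2A^2t^3}{12}.\tag{31}$$

Through second order, Eq. (28) gives

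$$\ln U=2\int B=\frac{4\lambda}\zeta-\frac{2\lambda^2}{\zeta^2}+2tB_t+t\lambda B_t' .$$

The function $L$ has a simple zero at $\lambda=-y$. At this zero,

$$\begin{aligned}
y&=\frac{ft}2\Big[1-\frac{f't}4+\Big(\frac{f'^2}{48}+\frac{ff''}{24}+\frac{fA^2}{12}\Big)t^2+\dots\Big],\\
\partial_\lambda L&=2\Big[1+\frac{f't}4+\Big(\frac{f'^2}{24}-\frac{ff''}{12}\Big)t^2+\dots\Big],\\
\ln U&=-2(p+iq)\,t+f\Psi_2t^2+\dots
\end{aligned}\tag{32}$$

At $\lambda=0$, the fourth derivative of $U/2\sigma$ is $-24U/(t\,y^5\,\partial_\lambda L)+O(1/t)$, with $U$ and $\partial_\lambda L$ taken from Eq. (32). The term $\frac12V\ln\sigma$, with $V=-8\Psi_2$ at coincidence, adds $24\Psi_2/y^4$. This cancels the complex term $f\Psi_2t^2$ coming from $U$, as hermiticity requires. The sum is

$$\begin{gathered}
8\pi\,\partial_\lambda^4H_{-2}=-\frac{768}{\pi f^5t^6}\big[1-2iqt+Zt^2+O(t^3)\big],\\
Z=\frac{p^2}6-2q^2-\frac{5fA^2}{12}-\frac f2\,\mathrm{Re}\,\Psi_2 .
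\end{gathered}\tag{33}$$

Covariance extends this to any $\Omega$. The scalar $\psi_0$ is a component of a covariant differential operator acting on $h_{\mu\nu}$, so its singular two-point function has a covariant expansion. Let $\delta$ now be the geodesic separation. Let $\hat l=o(x)\,\bar o(x')$ be formed from the principal spinors, parallel transported to the midpoint.

The flat term is $(768/\pi)(\hat l\cdot\delta)^4/(\delta^2)^5$, and the next term is linear in the Weyl spinor. Four symmetric primed indices require four factors of $\delta$, two of which must be contracted with $\Psi_{ABCD}$. This leaves one structure and its conjugate. Their components along the principal spinors are $\Psi_2(l\cdot\delta)^4$ and $\bar\Psi_2(l\cdot\delta)^4$. The singular part is thus

$$\frac{768}\pi\,\frac{(\hat l\cdot\delta)^4}{(\delta^2)^5}\Big[1+(c_1\Psi_2+c_2\bar\Psi_2)\,\delta^2+O(\delta^3)\Big],\tag{34}$$

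where $c_1$ and $c_2$ are pure numbers.

Along an orbit of $\xi$, to the order needed, $\delta=t\xi+t^3F^2\xi/24$ and $\hat l=\exp(\pm it\,{}^*F/2)\,l$. Let $\hat n$ be the unit spatial direction of $l$ in the frame of the bath, and put $W=\hat n^\mu\omega_{\mu\nu}A^\nu$. Using Eq. (11) and the matrix identity $F^2-{}^*F^2=N^2(A^2-\omega^2)\,1$, we find

$$\frac{\hat l\cdot\delta}{t\,l\cdot\xi}=1\pm\frac{iNt}2\,\omega\cdot\hat n+N^2t^2\Big(\frac{A^2+W}{24}-\frac{\omega^2+W}8\Big)+O(t^3).\tag{35}$$

For $\Omega=0$, the vector $l$ is an eigenvector of $F$ and ${}^*F$ with eigenvalues $p$ and $\pm q$. Hence $A^2+W=p^2/f$ and $\omega^2+W=(\omega\cdot\hat n)^2=q^2/f$. With $\delta^2=2\sigma$ from Eq. (13), Eq. (34) reproduces Eq. (33) precisely when $c_1=c_2=\frac14$.

Reading off $w_6$ and $w_4$ for general $\Omega$ and using Eq. (7), we obtain

$$\boxed{\;\frac{\langle|\psi_0|^2\rangle_T}{(l\cdot u)^4}=\frac{512\pi^5}{315}\Theta^6+\frac{64\pi^3}{15}\Theta^4\Big[A^2+2\omega^2+6(\omega\cdot\hat n)^2+\frac43W+2\,\mathrm{Re}\,\Psi_2\Big]+O(T^2)\;}\tag{36}$$

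The displayed terms do not depend on the gauge, the teleparallel frame or the walls. For a Schwarzschild hole in a static bath they reduce to

$$\langle|\psi_0|^2\rangle_T=\frac{64\pi^3}{315f^5}\Big[8\pi^2T^6-\frac{21M(2r-5M)}{r^4}T^4\Big]+O(T^2).\tag{37}$$

The curvature thus lowers the noise below its Tolman value for $r>5M/2$ and raises it closer to the hole.

As a check, take a rotating bath in flat spacetime, with the point on the axis and $\hat n$ along it. Only modes of angular momentum $\pm2$ contribute. Replacing $n(k)$ by $\frac12[n(k-2\Omega)+n(k+2\Omega)]$ in $\int k^5n\,dk$ gives the relative correction $21\Omega^2/\pi^2T^2$, as does Eq. (36).

### C. The first law and the heat capacity

As in Ref. [5], the thermodynamic pressure is defined by the first law, $T\,\partial_TP-P=\varepsilon$. Omitting surface terms and the constant part of $P$, Eq. (20) gives the pressure and the heat capacity:

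$$P=\frac{\pi^2}{45}\Theta^4+\frac{23}{18}\Theta^2\omega^2+\gamma T+O(T^{-2}),\qquad c=\partial_T\varepsilon=\frac{4\pi^2T^3}{15N^4}+\frac{23\,T\omega^2}{9N^2}+O(T^{-3}).\tag{38}$$

Both displayed terms of $c$ are nonnegative. The quantity $\gamma$ is the constant term of the entropy density $\partial_TP$, so it is fixed by integrating the exact heat capacity from $T=0$. For the unbounded gas in flat spacetime, $\varepsilon=\pi^2T^4/15$ exactly and $\gamma=0$. The asymptotic temperature $T_e\propto(-\gamma)^{1/3}$ proposed in Ref. [5] then vanishes.

The question of phases can be settled at every temperature from Eq. (4). The kernel $\mathcal K(\pi Tt)$ is rapidly decreasing in $t$ and holomorphic for $\mathrm{Re}\,T>0$. Hence $\partial_TJ_\mu$ is analytic for all $T>0$.

Smearing in $t$ with this kernel also removes every singularity carried by a covector that is not orthogonal to $\xi$. The commutator solves a wave equation, so its singularities are carried by null covectors, and no null covector is orthogonal to a timelike vector. Hence $\partial_TJ_\mu$ is a smooth function of position throughout the interior of the cavity. The free graviton gas has no phase transition there, either in temperature or in space.

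The divergences found in Ref. [5] lie at $r=2M$ and at $2Mr^3-r^4-4M^2a^2\sin^2\theta=0$. These are the zeros of $g_{tt}$ and of $g_{tt}g_{\phi\phi}-g_{t\phi}^2$ for the truncated metric. They are the weak-field images of the ergosurface and the horizon.

In the exact geometry, the terms displayed in Eq. (38) diverge only at $N=0$, where the bath would have to move at the speed of light. This surface moves when $\Omega$ is changed. Every point outside the horizon, including those of the ergoregion, has $N^2>0$ for a suitable $\Omega$.

## V. Conclusion

The gravitational Stefan–Boltzmann law has been extended from the weak-field regime to the exact Kerr geometry, with arbitrary spin and an arbitrary rigid rotation of the bath. Equation (17) holds at all temperatures. At high temperature, the Tolman law for two helicities receives a single bulk correction that grows with $T$, namely $\frac{23}{18}\Theta^2\omega^2$. This term passes independent checks against the Teukolsky equation and the graviton spectrum of anti-de Sitter space. Equation (36) gives a local, gauge-invariant measure of the temperature of the gravitational field. The divergences of the heat capacity mark the edge of the region where equilibrium is possible and do not separate phases.

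The gravitons have been treated as free, and their back-reaction has been neglected. The existence of a stationary cavity was assumed, and no boundary condition was constructed. The integral in Eq. (17) was not evaluated in closed form. It matters when $\Theta$ is comparable to the acceleration or the curvature scale, as happens close to the hole at the Hawking temperature. Its evaluation, and that of the $T^2$ coefficient in Eq. (36), remain open.
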